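\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}\def\C{\mathbb{C}}
\def\1{\mathbf{1}}\def\eps{\varepsilon}
\newcommand\supp{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorema}{Theorem A}

\begin{document}

\title[Wiener's closure problem in symmetric spaces]
{Wiener's closure problem and spectral synthesis\\ in symmetric sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wiener conjectured that the zeros of the Fourier transform decide whether the
translates of a sequence are complete. Lev and Olevskii disproved this in
$\ell^p$, $1<p<2$. We locate the breakdown among the symmetric spaces. Write the
fundamental function of such a space as $\sqrt n\,(\log n)^{\kappa(n)}$. The
conjecture is true if $\kappa$ is bounded above. Under a monotonicity assumption,
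it is false in every space other than $\ell^1$ with
$\kappa(n)/\log\log n\to\infty$. We also prove that every sequence in weak
$\ell^2$ admits spectral synthesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A vector in a translation-invariant space of sequences on $\Z$ is \emph{cyclic}
if its translates span a dense subspace. For $c\in\ell^1$ let $Z(c)$ be the zero
set of the function $\sum c_ne^{2\pi inx}$ on $\T=\R/\Z$. Wiener \cite{W} proved
that $c$ is cyclic in $\ell^1$ exactly when $Z(c)$ is empty, and in $\ell^2$
exactly when $Z(c)$ has measure zero. He expected a criterion of the same kind
in between.

We say that \emph{Wiener's conjecture holds in $X$} if the cyclicity in $X$ of a
vector $c\in\ell^1$ depends only on $Z(c)$. It holds in $\ell^p$ for $p>2$. For
$1<p<2$ the zeros decide when the Fourier transform is H\"older continuous, see
\cite{B,H,N}. Without smoothness they do not.

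\begin{theorema}[Lev and Olevskii \cite{LO}]
Wiener's conjecture fails in $\ell^p$ for every $1<p<2$.
\end{theorema}

Le Manach \cite{LM} obtained a counterpart for one-sided translates. For recent
work in weighted $\ell^2$ spaces, see \cite{BLM}.

Theorem A suggests that Wiener's two theorems are isolated facts, one due to the
algebra structure and the other to Plancherel's theorem. The $\ell^p$ scale is
too coarse to test this, and we pass to general symmetric spaces. By a
\emph{symmetric space} we mean the completion $X$ of the finitely supported
sequences in a norm which is unchanged when the coordinates are permuted or
multiplied by unimodular numbers. Its \emph{fundamental function} $\varphi(n)$
is the norm of the indicator of $n$ points. We normalize $\varphi(1)=1$ and write
\[
\varphi(n)=\sqrt n\,(\log n)^{\kappa(n)},\qquad n\ge3 .
\]

It turns out that the $\ell^1$ theorem is isolated and the $\ell^2$ theorem is not.

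\begin{theorem}\label{t1}
Let $X$ be a symmetric space.
\begin{enumerate}
\item[(a)] If $\kappa$ is bounded above, then Wiener's conjecture holds in $X$.
A vector $c\in\ell^1$ is cyclic if and only if $Z(c)$ supports no non-zero
distribution with Fourier coefficients in $X^*$.
\item[(b)] Suppose that $X\ne\ell^1$, that $\varphi(n)/\sqrt n$ is equivalent to
a non-decreasing sequence, and that $\kappa(n)/\log\log n\to\infty$. Then there
are $c,c'\in\ell^1$ with $Z(c)=Z(c')$, such that $c$ is cyclic in $X$ and $c'$
is not.
\end{enumerate}
\end{theorem}

In a Lorentz space $\ell^{p,r}$ ($1<p<\infty$, $1\le r<\infty$) the conjecture
therefore holds if and only if $p\ge2$. It holds in the Orlicz spaces given near
zero by $x^2\log^\alpha(1/x)$, for all $\alpha$. It fails in those given by
$x^2\exp((\log\log 1/x)^\beta)$, $\beta>2$, although they contain every $\ell^p$
with $p<2$.

As far as we know, (a) gives the first symmetric spaces strictly between
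$\ell^1$ and $\ell^2$ in which the conjecture is true. The criterion is really
an intermediate one. In $\ell^{2,1}$ it is satisfied by finite sets, but not by
all null sets, because of the Ivashev-Musatov theorem \cite{Ko}.

The classification is not complete. We do not decide the cases in which $\kappa$
is unbounded above and the hypotheses of (b) on $\varphi$ fail.

\subsection{}
Part (a) comes from a result on spectral synthesis. Let $A(\T)$ be the algebra of
absolutely convergent Fourier series. A distribution $S$ with bounded Fourier
coefficients \emph{admits synthesis} if $fS=0$ for every $f\in A(\T)$ vanishing
on $\supp S$. This is obvious if $\widehat S\in\ell^2$. Malliavin \cite{M} showed
that it is false in general, and Kahane showed that it can be false with
$\widehat S\in\ell^q$, for any $q>2$ (see \cite[p.~121]{KS}). The classical
positive results, such as the Beurling--Pollard theorem \cite{Ka}, restrict the
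smoothness of $f$ or the structure of the support. We use only the sizes of the
coefficients of $S$, regardless of their order. Put
\[
V_S(n)=\sup_{\#I=n}\Big(\sum_{j\in I}|\widehat S(j)|^2\Big)^{1/2}.
\]

\begin{theorem}\label{t2}
Let $k$ be a positive integer.
\begin{enumerate}
\item[(a)] If $V_S(n)=O(\log^kn)$, then $f^kS=0$ for every $f\in A(\T)$ vanishing
on $\supp S$. In particular, $S$ admits synthesis if $V_S(n)=O(\log n)$, and
hence if $\widehat S$ belongs to weak $\ell^2$.
\item[(b)] There is $g\in A(\T)$, independent of $k$, whose zero set supports a
distribution $S$ with $V_S(n)=O(\log^{3k+3}n)$ and $g^kS\ne0$.
\end{enumerate}
\end{theorem}

Part (b) is Malliavin's construction with the sizes recorded. Let $[f]$ denote
the closed span in $X$ of the translates of $\widehat f$. We obtain the threshold
at which Malliavin's infinite chain of ideals appears.

\begin{corollary}\label{c1}
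If $\varphi(n)=O(\sqrt n\log^{k-1/2}n)$, then $[f^k]$ depends only on the zero
set of $f\in A(\T)$. If $\kappa(n)\to\infty$, then
$[g]\supsetneq[g^2]\supsetneq[g^3]\supsetneq\cdots$.
\end{corollary}

\subsection{}
The zero set in Theorem \ref{t1}(b) supports a non-zero distribution with
coefficients in $X^*$, but no such measure. This is Piatetski-Shapiro's
phenomenon. It was known for $c_0$, for $\ell^q$ with $q>2$ \cite{LO}, and for a
class of Orlicz spaces studied in Lev's thesis \cite{L}.

Theorem A rests on a Helson set carrying a distribution with coefficients in
$\ell^q$, for a fixed $q>2$. The same set serves in (b) when $\varphi(n)/\sqrt n$
grows at least like a power of $n$. For slower growth we give a different
construction. We keep the function $g$ fixed and thin out its zero set. In the
end no non-zero solution of $gS=0$ with $\widehat S\in X^*$ is left on it, while
a limit of Malliavin distributions of increasing order survives. The idea of
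extrapolating in a parameter is borrowed from the work of Piatetski-Shapiro,
Kaufman and Kahane, as used in \cite{LO}.

Section \ref{s2} collects the lemmas. The positive results are proved in Section
\ref{s3}, and $g$ is introduced in Section \ref{s4}. The main step of the
construction occupies Section \ref{s5}, and Theorem \ref{t1}(b) is deduced in
Section \ref{s6}. The last two sections treat the real line and open questions.

\section{Preliminaries and lemmas}\label{s2}

\subsection{Notation}
Put $Y=X^*$. For a distribution $u$ on $\T^d$, the norms of $\widehat u$ in $X$,
$Y$, $\ell^1$, $\ell^2$, $\ell^\infty$ are written $\|u\|_X$, $\|u\|_Y$,
$\|u\|_A$, $\|u\|_2$, $\|u\|_{PM}$. The enumeration of $\Z^d$ does not matter.
The first two norms define the spaces $A_X$ and $A_Y$, and $A_Y^0$ is the closure
of the trigonometric polynomials in $A_Y$. Multiplication by $f$ increases each
of the five norms by a factor of at most $\|f\|_A$. The zero set of $f$ is $Z_f$.

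The indicator of $n$ points has norm $n/\varphi(n)$ in $Y$, see
\cite[Section~3.a]{LT}. The $n$-th largest modulus of a coordinate of $y\in Y$ is
at most $\|y\|_Y\,\varphi(n)/n$. Hence
\begin{equation}\label{V}
V_S(n)^2\le\|S\|_Y^2\sum_{j\le n}\varphi(j)^2/j^2 .
\end{equation}
If $X\neq\ell^1$, then $\varphi(n)=o(n)$, and so $Y\subset c_0$.

\subsection{Cyclic vectors}\label{cyc}
We call $f\in A(\T)$ cyclic if $\widehat f$ is cyclic in $X$. Three standard
facts will be used (see \cite{Ka,KS}).
\begin{enumerate}
\item[(i)] $f$ is non-cyclic if and only if $fS=0$ for some non-zero $S\in A_Y$.
This is the Hahn--Banach theorem.
\item[(ii)] If $S\in A_Y$ and $fS=0$, then $\supp S\subset Z_f$, by Wiener's lemma.
\item[(iii)] Every compact $K\subset\T$ is the zero set of a real $C^\infty$
function $\psi$ vanishing on $K$ with all its derivatives. Then $\psi S=0$ for
every distribution $S$ supported by $K$.
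\end{enumerate}

\subsection{Two estimates}
For integers $s\ge0$ put $W(s)=\max_{0\le j\le s}2^{-j}\varphi(4^j)$, and extend
$W$ to $[0,\infty)$ by linear interpolation. It is non-decreasing, $W\ge1$, and
$W(s+1)\le2W(s)$. Put also
\[
\Psi(s)=\sum_{j\ge\lfloor s\rfloor}2^j/\varphi(4^j).
\]

\begin{lemma}\label{l1}
Let $\|u\|_2\le b$.
\begin{enumerate}
\item[(i)] If $\|u\|_A\le2^sb$, $s\ge1$, then $\|u\|_X\le C\sqrt s\,W(s)\,b$, and
for every $S$
\begin{equation}\label{pair}
\sum_n|\widehat u(n)\widehat S(-n)|\le2b\,V_S(4^{\lceil s\rceil}).
\end{equation}
\item[(ii)] If $\|u\|_{PM}\le2^{-s}b$, $s\ge0$, then $\|u\|_Y\le4b\,\Psi(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $s$ is an integer. In \eqref{pair}, apply the Cauchy--Schwarz
inequality to the terms with $|\widehat S(-n)|>2^{-s}V_S(4^s)$. There are fewer
than $4^s$ of them. The other terms contribute at most
$2^{-s}V_S(4^s)\|u\|_A$. The bound for $\|u\|_X$ follows by duality from \eqref{V}.

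In (ii), the $4^s$ largest coefficients of $u$ contribute at most
$b\,2^s/\varphi(4^s)$. Those with ranks in $(4^j,4^{j+1}]$ have modulus at most
$2^{-j}b$, and contribute at most $3b\,2^j/\varphi(4^j)$. Sum over $j\ge s$.
\end{proof}

\subsection{Choice of a scale}
The hypotheses of Theorem \ref{t1}(b) give
\begin{equation}\label{hyp}
W(j)\le C2^{-j}\varphi(4^j),\qquad \log W(s)/\log^2s\to\infty .
\end{equation}

\begin{lemma}\label{l2}
Assume \eqref{hyp} and
\begin{equation}\label{sub}
\liminf_{s\to\infty}s^{-1}\log W(s)=0 .
\end{equation}
Then there is a sequence of pairs $(t,a)$, $t\to\infty$, along which
$\log t=o(a)$, $a=o(t)$, $\log W(t)=o(t)$, and
\begin{equation}\label{psi}
\Psi(s)\le\frac{Ct}{W(t)}\Big(\frac ts\Big)^{a-1},\qquad s\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $t_0\to\infty$ along a sequence on which $a:=\log W(t_0)=o(t_0)$. Let $t$
minimize $W(s)/s^a$ on $[1,\infty)$. The minimum exists by \eqref{hyp}.
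Comparison with $t_0$ gives
\[
0\le\log W(t)\le a\,(1+\log(t/t_0))\le at/t_0 .
\]
Hence $t\ge t_0/e$, $a=o(t)$ and $\log W(t)=o(t)$. Also
$\log W(t)\le a(1+\log t)$, so $\log t=o(a)$ by \eqref{hyp}. Finally,
\[
\Psi(s)\le C\sum_{j\ge0}\frac1{W(s+j)}\le\frac{Ct^a}{W(t)}\sum_{j\ge0}(s+j)^{-a},
\]
and the last sum is at most $2s^{1-a}$ once $a\ge2$.
\end{proof}

\subsection{From the torus to the circle}

\begin{lemma}\label{l3}
Let $U_n$, $n\in\Z^d$, belong to $A_X(\T)$, and let $\sum\|U_n\|_X<\infty$. Then,
as the integer $v$ tends to infinity,
\[
\Big\|\sum_nU_n(x)\,e^{2\pi i(n_1v+\dots+n_dv^d)x}\Big\|_X\longrightarrow
\Big\|\sum_nU_n(x)\,e^{2\pi i\,n\cdot y}\Big\|_X ,
\]
the last norm being taken on $\T^{1+d}$. The same holds for $A_Y^0$.
\end{lemma}

\begin{proof}
For a finite family of trigonometric polynomials and large $v$, the two sides
have the same non-zero coefficients. Both sides are $1$-Lipschitz with respect to
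$\sum\|U_n\|$, so the general case follows by approximation.
\end{proof}

\section{Spectral synthesis near $\ell^2$}\label{s3}

\subsection{Proof of Theorem \ref{t2}(a)}
We cut $f^k$ off in the range of $f$. Smooth functions do not operate on $A(\T)$,
but the loss is only exponential, and \eqref{pair} is sensitive only to its
logarithm.

Take $\chi\in C_c^\infty(\C)$ equal to $1$ near the origin. A smooth dyadic
partition of unity on the Fourier side gives $\chi=\sum_{j\ge0}\chi_j$, where
\[
\chi_j(z)=\int_{|\xi|\le2^{j+1}}e^{i\operatorname{Re}(\bar\xi z)}\,m_j(\xi)\,d\xi ,
\]
and the $L^1$ norms of $m_j$ and of each of its derivatives decrease faster than
any power of $2^{-j}$. Thus $z^k\chi_j(z)$ vanishes at $0$ and at infinity, and
its maximum modulus is $O(2^{-j(k+1)})$. For $0<\eta<1$ put
\[
u_j=(f/\eta)^k\chi_j(f/\eta),\qquad b_j=\|u_j\|_2+\eta\,2^{-j(k+1)} .
\]
Then $b_j\le C2^{-j(k+1)}$. For fixed $j$ we have $u_j\to0$ pointwise as
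$\eta\to0$, so $b_j\to0$.

Since $\|e^{ih}\|_A\le e^{\|h\|_A}$, we have $\|u_j\|_A\le\exp(C2^j/\eta)$.
Hence $\|u_j\|_A\le2^sb_j$ with $s=C'2^j/\eta$. We apply \eqref{pair} to each
term of the uniformly convergent series $u:=f^k\chi(f/\eta)=\eta^k\sum u_j$ and get
\begin{equation}\label{small}
\sum_n|\widehat u(n)\widehat S(-n)|\le C\eta^k\sum_jb_j(2^j/\eta)^k
=C\sum_j2^{jk}b_j\longrightarrow0\qquad(\eta\to0).
\end{equation}

The continuous function $f^k-u$ vanishes near $\supp S$. So $S$ annihilates its
convolution with any sufficiently narrow smooth mollifier. Dominated convergence gives
\[
\langle S,f^k\rangle=\sum_n\widehat u(n)\widehat S(-n),
\]
and \eqref{small} shows that $\langle S,f^k\rangle=0$. The same applies to
$e^{2\pi inx}S$ for every $n$. Thus $f^kS=0$. For weak $\ell^2$, note that
$V_S(n)=O(\sqrt{\log n})$. \qed

\subsection{Proof of Theorem \ref{t1}(a)}
Choose $k$ with $\varphi(n)=O(\sqrt n\log^{k-1/2}n)$. By \eqref{V}, every
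$S\in A_Y$ has $V_S(n)=O(\log^kn)$. Suppose that $Z_f$ supports a non-zero
$S\in A_Y$. Then $f^kS=0$, so the last non-zero term of $S,fS,f^2S,\dots$ is
annihilated by $f$. Hence $f$ is non-cyclic. The converse follows from (i) and
(ii) of Section \ref{cyc}. \qed

We have also shown that, for $S\in A_Y$, the conditions $f^kS=0$ and
$\supp S\subset Z_f$ are equivalent. By duality this is the first assertion of
Corollary \ref{c1}.

\section{Malliavin's distributions}\label{s4}

We need a version of Malliavin's function (compare \cite[Section~7.6]{R}) whose
partial sums take values in a lattice.

\subsection{The function}
Let $d_1(x),d_2(x),\dots$ be the digits of $x$ in base $4$. Put
$b_j=\lceil\log_2j\rceil+1$, $n_1=1$, $n_{j+1}=n_j+b_j+1$, and
\[
F_j=\{x:\operatorname{dist}(4^{n_j}x,\Z)\ge4^{-b_j}\},\qquad F=\bigcap_jF_j .
\]
Up to a null set, $F_j$ is determined by the digits in the places strictly
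between $n_j$ and $n_{j+1}$. Its measure is at least $1-1/(2j^2)$. So $F$ is a
compact set of positive measure, independent of the digits $d_{n_j}$.

Convolve $\1_{[0,1/4)}$ with a smooth mollifier of width $4^{-b_j-2}$, and
evaluate the result at $4^{n_j-1}x$. We obtain a real smooth function $\rho_j$.
Near $F$ it is locally constant and equals the indicator of $\{d_{n_j}=0\}$. By
the Cauchy--Schwarz inequality, $\|\rho_j\|_A\le C2^{b_j}\le Cj$. Let
$c_j=8^{-i}$ for $2^i\le j<2^{i+1}$, and define
\[
g=\sum_{j\ge1}c_j\rho_j-x_0 ,
\]
where the dyadic rational $x_0$ is chosen below. For a small power $\eta$ of
$1/8$, let $g_\eta$ be obtained by keeping only the terms with $c_j\ge\eta$. Then
\begin{equation}\label{lattice}
\begin{gathered}
\|g-g_\eta\|_A\le C\eta^{1/3},\\
\text{$g_\eta$ is locally constant near $F$, with values in $\eta\Z$.}
\end{gathered}
\end{equation}

\subsection{The distributions}
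Put $E_\tau=\1_Fe^{i\tau g}$ for $\tau\in\R$. There is an absolute constant
$c>0$ such that
\begin{equation}\label{E}
\|E_\tau\|_2\le1,\qquad\|E_\tau\|_{PM}\le C\,2^{-c|\tau|^{1/3}} .
\end{equation}
Indeed, independence of the digits gives
\[
|\widehat{E_\tau}(n)|\le\prod_j\tfrac14\big|e^{i\tau c_j}+z_j+z_j^2+z_j^3\big|,
\qquad z_j=\exp(-2\pi in4^{-n_j}).
\]
By compactness, the factors with $1/4\le|\tau|c_j\le2$ are bounded by an absolute
constant smaller than $1$. For $|\tau|\ge1$ there are at least $(|\tau|/2)^{1/3}$
such factors.

For an algebraic polynomial $P$ define
\[
D_P=\int_\R P(\tau)E_\tau\,d\tau .
\]
The integral converges in the $PM$ norm. If $\kappa(n)\to\infty$, then $\Psi$
decreases faster than any power. In that case Lemma \ref{l1}(ii) shows that
$L^2\subset A_Y^0$ and that the integral converges in $A_Y^0$.

The distribution $D_P$ is supported by $F\cap Z_g$. To see this, insert the
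factor $e^{-\eps\tau^2}$. The integral becomes $\1_F\,k_\eps(g)$, where
$k_\eps\to0$ uniformly outside every neighborhood of $0$ as $\eps\to0$.

By \eqref{E}, the image of Lebesgue measure on $F$ under $\sum c_j\rho_j$ has a
continuous density. Choose $x_0$ where this density is positive. Then
$\widehat{D_1}(0)\ne0$.

\subsection{Proof of Theorem \ref{t2}(b)}
Integration by parts gives $gD_P=iD_{P'}$. So for $P(\tau)=\tau^k$ the
distribution $S=D_P$ satisfies $g^kS\ne0$ and $g^{k+1}S=0$. Moreover,
\[
V_S(n)\le\int|\tau|^k\min\big\{1,\,C\sqrt n\,2^{-c|\tau|^{1/3}}\big\}\,d\tau
=O(\log^{3k+3}n).
\]
If $\kappa(n)\to\infty$, then $S\in A_Y$, and so $[g^k]\ne[g^{k+1}]$. This also
completes the proof of Corollary \ref{c1}. \qed

\section{Thinning the zero set}\label{s5}

In this section we assume \eqref{hyp} and \eqref{sub}, and prove the main lemma.

\begin{lemma}\label{main}
Given a non-zero polynomial $P$ and $\eps>0$, there are a non-zero polynomial $Q$
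and a function $w\in C^\infty(\T)$ such that:
\begin{enumerate}
\item[(i)] $\|wD_Q-D_P\|_Y<\eps$;
\item[(ii)] if $S\in A_Y$ is supported by $F\cap\supp w$ and $gS=0$, then
$\|S\|_{PM}\le\eps\|S\|_Y$.
\end{enumerate}
\end{lemma}

Here is the plan. On a sparse random subset of a torus we build an almost
Gaussian variable $G$. The function $w$ lives on the set where
$G=R+g_\eta/\lambda$, with $R$ large and $\lambda R$ small. At the level $g=0$
this forces a large deviation of $G$, which gives (ii). At the nearby level
$g=-\lambda R$ the constraint is harmless. Taylor's formula moves a distribution
from that level back to $g=0$, which gives (i).

\subsection{Parameters}
Let $k=\deg P$, and let $(t,a)$ run through the sequence of Lemma \ref{l2}. We
always take $t$ sufficiently large. The integer $B$ is fixed and large, depending
on $X$ and $P$. Constants $C$ may depend on $X$ and $P$, but not on $t$ or $B$.

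Let $\lambda$ be the power of $2$ with $t^{-4}/2<\lambda\le t^{-4}$, and put
\begin{gather*}
\theta=\lambda^{k+2},\qquad\eta=\lambda^{3k+9},\qquad L=\lambda/\eta,\qquad N=L^2,\\
m=\lceil\log t\rceil,\qquad l=\lceil\max\{t/a,\log_2N\}\rceil,\qquad\Lambda=al/t,\\
R=\lceil e^{B\Lambda}\sqrt m\,\rceil,\qquad J=BR^2,\qquad
M=4^{\lfloor t\rfloor-4ml},\qquad\sqrt\mu=\frac{e^{10m\Lambda}}{\theta\,W(t)} .
\end{gather*}
Lemma \ref{l2} gives $1\le\Lambda=o(\log t)$ and $ml=o(t)$. It follows that
\begin{equation}\label{par}
R=t^{o(1)},\qquad J=o(a),\qquad N^2/M\le\mu\le1 .
\end{equation}
Indeed, if $a\le\sqrt t$, then $\Lambda\le2$ and $J=O(\log t)=o(a)$. If
$a>\sqrt t$, then $J=t^{o(1)}=o(a)$. The upper bound for $\mu$ follows from
\eqref{hyp}, and the lower bound from $\log W(t)=o(t)$.

For $z\ge0$ we have $t-5ml+z\ge(1-5ml/t)(t+z)$. Also
$(1-5ml/t)^{-a}\le e^{10m\Lambda}$. Thus \eqref{psi} yields
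\begin{equation}\label{high}
\mu^{-1/2}\,\Psi(t-5ml+z)\le C\theta t\,(1+z/t)^{-a/2},\qquad z\ge0 .
\end{equation}

\subsection{Random sets and signs}
Choose smooth functions $\omega,\beta$ on $\R$, supported in $(0,1)$, such that
$\beta=1$ near $\supp\omega$ and
\[
0\le\omega\le1+N^{-2},\qquad\int\omega=1,\qquad0\le\beta\le1,\qquad|\beta'|\le CN^2 .
\]
For a vector $z=(z_0,\dots,z_{K-1})$ of any length $K$, write
\[
\|z\|^2=\frac1K\sum_\nu|z_\nu|^2,\qquad
\|z\|_*=\max_n\Big|\frac1K\sum_\nu z_\nu e^{-2\pi in\nu/K}\Big| .
\]
Define $\omega[z](y)=\sum z_\nu\,\omega(Ky-\nu)$ for $0\le y<1$, and define
$\beta[z]$ in the same way. These are smooth functions on $\T$, and
\begin{equation}\label{bump}
\begin{gathered}
\|\omega[z]\|_{PM}\le\|z\|_*,\qquad\|\omega[z]\|_2^2\le(1+N^{-2})\|z\|^2,\\
\|\beta[z]\|_A\le CN\sqrt K\,\|z\| .
\end{gathered}
\end{equation}
The last bound follows from $\|f\|_A\le\|f\|_2+C(\|f\|_2\|f'\|_2)^{1/2}$.

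Let $e$ be the vector of $4^{l+1}$ signs formed by a Rudin--Shapiro sequence
followed by its negative. Then $\|e\|_*\le2^{-l}$, see \cite{Ka}. The function
$\omega[e]$ has only odd frequencies. The function $\omega[e^2]$, which
corresponds to the vector of ones, has only even frequencies. Here and below,
vectors are multiplied coordinatewise.

We claim that there are $z\in\{0,1\}^M$ and $\zeta_1,\dots,\zeta_N\in\{\pm1\}^M$
such that the vectors
\[
z^\varnothing=z-\mu\1,\qquad z^I=z\prod_{j\in I}\zeta_j
\quad(\varnothing\ne I\subset\{1,\dots,N\})
\]
all satisfy
\begin{equation}\label{rand}
\|z^I\|_*\le N\sqrt{\mu/M}.
\end{equation}
Choose all coordinates independently, with $\mathbb P(z_\nu=1)=\mu$ and with
uniform signs. The coordinates of each $z^I$ are independent and centered. They
are bounded by $1$ and have variance at most $\mu$. Since $\mu M\ge N^2$,
Bernstein's inequality shows that the bound fails for a given $I$ and a given
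frequency with probability at most $4e^{-N^2/C}$. There are $2^NM\le4^N$ such
pairs, so the claim follows. Note that \eqref{rand} gives $\|z\|^2\le2\mu$.

\subsection{The variable $G$}
For $y=(y_0,\dots,y_N)\in\T^{N+1}$ put
\[
\sigma(y)=\frac1\mu\,\omega[z](y_0)\prod_{j=1}^N\omega[e^2](y_j),\qquad
G(y)=\frac1{2L}\sum_{j=1}^N\beta[\zeta_j](y_0)\,\beta[e](y_j).
\]
Near $\supp\sigma$, each of the $N$ summands is locally constant and equals
$\pm1$. As $N$ is even, $LG$ is an integer there.

For $|u|\le\pi L$ put $\sigma_u=\sigma e^{iuG}$ and $\gamma(u)=\cos^N(u/2L)$. Then
\[
\max\{0,\,1-u^2/8\}\le\gamma(u)\le e^{-u^2/8}.
\]
Expanding the exponential as a product, we get
\[
\sigma_u=\gamma(u)\,\Omega+\sum_I\alpha_I\,\sigma^I,\qquad
\alpha_I=\Big(\cos\frac u{2L}\Big)^{N-|I|}\Big(i\sin\frac u{2L}\Big)^{|I|},
\]
where the sum includes $I=\varnothing$, and
\begin{gather*}
\Omega=\omega[\1](y_0)\prod_{j=1}^N\omega[e^2](y_j),\\
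\sigma^I=\frac1\mu\,\omega[z^I](y_0)\prod_{j\in I}\omega[e](y_j)
\prod_{j\notin I}\omega[e^2](y_j).
\end{gather*}
The $\sigma^I$ have pairwise disjoint spectra, by parity. The function $\Omega$
has mean $1$. From \eqref{bump}, \eqref{rand} and $N\le2^l$ we obtain
\begin{gather*}
\|\Omega-1\|_2\le C/L\le C\theta,\\
\|\sigma^I\|_2\le C\mu^{-1/2},\qquad
\|\sigma^I\|_{PM}\le\mu^{-1/2}\,2^{-(t-5ml)-l|I|}.
\end{gather*}

The numbers $|\alpha_I|^2$ form a probability distribution. Under it $|I|$ is
binomial, with mean $N\sin^2(u/2L)\ge u^2/10$. By Chernoff's bound, the sets with
$|I|\le u^2/20$ have total weight at most $e^{-u^2/80}$. Let $v_1$ be the sum of
$\alpha_I\sigma^I$ over these sets, and $v_2$ the sum over the others. Then
$\sigma_u=\gamma(u)\Omega+v_1+v_2$, with
\begin{equation}\label{v}
\begin{aligned}
\|v_1\|_2&\le C\mu^{-1/2}e^{-u^2/160},&
\|v_1\|_{PM}&\le\mu^{-1/2}e^{-u^2/160}\,2^{-(t-5ml)},\\
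\|v_2\|_2&\le C\mu^{-1/2},&
\|v_2\|_{PM}&\le\mu^{-1/2}\,2^{-(t-5ml)-lu^2/20}.
\end{aligned}
\end{equation}

\subsection{Estimates in $Y$}
Put $r=(g-g_\eta)/\lambda$. This function is real, and $\|r\|_A\le C\theta\le1$
by \eqref{lattice}. With $c$ from \eqref{E}, let $T=(t/c)^3$ and
\[
H(\tau,u)=t\,\Big(1+\frac{u^2}{100a}\Big)^{-a/4}
\min\big\{1,(T/|\tau|)^{a/12}\big\}.
\]
On $\T\times\T^{N+1}$ consider the function
\[
U_{\tau,u}(x,y)=E_\tau(x)\,e^{iur(x)}\sigma_u(y).
\]

\begin{lemma}\label{l5}
For $\tau\in\R$ and $|u|\le\pi L$,
\begin{equation}\label{U}
\|\gamma(u)E_\tau\|_Y\le CH(\tau,u),\qquad
\|U_{\tau,u}-\gamma(u)E_\tau\|_Y\le C\theta H(\tau,u).
\end{equation}
Moreover, for $1\le j\le a/24$,
\begin{equation}\label{mom}
\iint(1+|u|+\lambda|\tau|)^jH(\tau,u)\,d\tau\,du\le\lambda^{-1}(Cj)^{j/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $s=c|\tau|^{1/3}$. By \eqref{psi} and the boundedness of $\Psi$,
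\[
\Psi(s)\le Ct\min\{1,(t/s)^{a/4}\}.
\]
We also have $e^{-u^2/400}\le(1+u^2/100a)^{-a/4}$. Lemma \ref{l1}(ii) and
\eqref{E} now give the first bound in \eqref{U}. For the second one, split the
difference as
\[
\gamma(u)(e^{iur}-1)E_\tau+\gamma(u)e^{iur}E_\tau(\Omega-1)
+e^{iur}E_\tau v_1+e^{iur}E_\tau v_2 .
\]
Here $\|e^{iur}\|_A\le e^{|u|}$ and $\|e^{iur}-1\|_A\le C\theta|u|e^{|u|}$. The
$L^2$ and $PM$ norms are multiplicative on products of a function of $x$ and a
function of $y$. So by Lemma \ref{l1}(ii) the first two terms have $Y$ norm at most
\[
C\theta(1+|u|)e^{|u|-u^2/8}\,\Psi(s)\le C\theta H.
\]
By \eqref{v} and \eqref{high}, the third term has norm at most
\[
Ce^{|u|-u^2/160}\mu^{-1/2}\,\Psi(t-5ml+s)\le C\theta H .
\]
The fourth term has $L^2$ norm at most $C\mu^{-1/2}$, because $|e^{iur}|=1$. In
its $PM$ norm, the factor $e^{|u|}$ is absorbed by $2^{-lu^2/40}$. Its $Y$ norm
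is therefore at most
\[
C\mu^{-1/2}\,\Psi\Big(t-5ml+s+\frac{lu^2}{40}\Big)
\le C\theta t\Big(1+\frac st\Big)^{-a/4}\Big(1+\frac{lu^2}{40t}\Big)^{-a/4}.
\]
This is at most $C\theta H$, since $l/t\ge1/a$.

To prove \eqref{mom}, note that $\lambda T\le1$, so that
\[
1+|u|+\lambda|\tau|\le(2+|u|)\max\{1,|\tau|/T\}.
\]
The integral in $\tau$ is then at most $4T$, and $tT\le C/\lambda$. Since
$(1+x/n)^n$ increases with $n$ for $x\ge0$,
\[
(2+|u|)^j\le(Cj)^{j/2}\Big(1+\frac{u^2}{800j}\Big)^{j}
\le(Cj)^{j/2}\Big(1+\frac{u^2}{100a}\Big)^{a/8}.
\]
The remaining factor $(1+u^2/100a)^{-a/8}$ is at most $(1+u^2/800)^{-1}$, which
is integrable.
\end{proof}

\subsection{Extrapolation}
All integrals in $u$ below are over $|u|\le\pi L$. Define the smooth function
\begin{equation}\label{w}
\widetilde w(x,y)=\sigma(y)\int\exp\big(iu\,(G(y)-R-g_\eta(x)/\lambda)\big)\,du .
\end{equation}
For any polynomial $Q$, shifting the variable of integration in $D_Q$ by
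$u/\lambda$ gives
\begin{equation}\label{wD}
\widetilde wD_Q=\iint Q(\tau+u/\lambda)\,e^{-iuR}\,U_{\tau,u}\,d\tau\,du .
\end{equation}

The moments $\gamma_j=\int u^j\gamma(u)\,du$, $j\le k$, are bounded, and
$\gamma_0\ge1$. Hence the formal inverse $\sum\delta_jx^j$ of the series
$\sum\gamma_jx^j/j!$ has $|\delta_j|\le C$ for $j\le k$. The polynomial
$P_1=\sum_{j\le k}\delta_j\lambda^{-j}P^{(j)}$ satisfies
\begin{equation}\label{P1}
\int P_1(\tau+u/\lambda)\,\gamma(u)\,du=P(\tau),\qquad
|P_1(\xi)|\le C\lambda^{-k}(1+\lambda|\xi|)^k .
\end{equation}
We take
\[
Q(\xi)=P_1(\xi)\sum_{j<J}\frac{(i\lambda R\xi)^j}{j!},
\]
and make two replacements in \eqref{wD}.

First, replace the Taylor sum by $e^{i\lambda R\xi}$. At $\xi=\tau+u/\lambda$
they differ by at most $R^J(|u|+\lambda|\tau|)^J/J!$. By \eqref{par} we may use
\eqref{mom} with $j=J+k$. So the error in the $Y$ norm is at most
\[
C\lambda^{-k-1}\,\frac{R^J\,(C(J+k))^{(J+k)/2}}{J!}
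\le Ct^{4k+4}\Big(\frac C{\sqrt B}\Big)^{J}.
\]
Since $J\ge B\log t$, this tends to zero if $B$ is large enough.

Second, replace $U_{\tau,u}$ by $\gamma(u)E_\tau$. By Lemma \ref{l5} and
\eqref{P1}, the error is at most $C\theta\lambda^{-k-1}=C\lambda$.

What remains is
\[
\iint P_1(\tau+u/\lambda)\,e^{i\lambda R\tau}\gamma(u)E_\tau\,d\tau\,du
=\int P(\tau)\,e^{i\lambda R\tau}E_\tau\,d\tau .
\]
This tends to $D_P$ in $A_Y$, because $\lambda R\to0$. Therefore
\begin{equation}\label{one}
\|\widetilde wD_Q-D_P\|_Y\to0 .
\end{equation}

\subsection{A small function in $X$}
Define a smooth function on $\T^{N+1}$ by
\[
\widetilde h(y)=\frac1{(2LR)^m}\sum_{j_1,\dots,j_m=1}^N
\beta[z\zeta_{j_1}\cdots\zeta_{j_m}](y_0)\;\beta[e](y_{j_1})\cdots\beta[e](y_{j_m}).
\]
For $\nu/M\le y_0<(\nu+1)/M$ it equals
\[
z_\nu\,\beta(My_0-\nu)\Big(\frac1{2LR}\sum_{j=1}^N\zeta_{j,\nu}\,\beta[e](y_j)\Big)^m .
\]
In particular, $\widetilde h=(G/R)^m$ near $\supp\sigma$.

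The variables $\beta[e](y_j)$ are independent, symmetric and bounded by $1$. By
Khintchine's inequality, the inner sum has $L^{2m}$ norm at most $\sqrt{2mN}$. Hence
\[
\|\widetilde h\|_2\le b:=\sqrt\mu\,(\sqrt m/R)^m .
\]
By \eqref{bump} and $N\le2^l$,
\[
\|\widetilde h\|_A\le(L/R)^m\cdot CN\sqrt{M\mu}\cdot(CN2^l)^m
\le2^{4ml}\sqrt M\,b\le2^tb .
\]
Lemma \ref{l1}(i) now gives, for $B\ge4k+20$,
\begin{equation}\label{two}
\|\widetilde h\|_X\le C\sqrt t\,W(t)\,b
\le C\sqrt t\,\theta^{-1}e^{-(B-10)m\Lambda}\to0 .
\end{equation}
Since $m\|r\|_A\to0$, we also have
\begin{equation}\label{three}
\|(1-r/R)^m-1\|_A\to0 .
\end{equation}

\subsection{Proof of Lemma \ref{main}}
Fix $t$ so large that the quantities in \eqref{one}, \eqref{two} and
\eqref{three} are less than $\eps/2$. Substitute $y=(vx,v^2x,\dots,v^{N+1}x)$
into $\widetilde w$ and $\widetilde h$. This gives smooth functions $w$ and $h$
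on $\T$. By Lemma \ref{l3}, for a large integer $v$ we have property (i) and
$\|h\|_X<\eps/2$.

Let $(x,y)\in\supp\widetilde w$ with $x\in F$. Then $y\in\supp\sigma$. So near
this point $L(G-R-g_\eta/\lambda)=LG-LR-g_\eta/\eta$ is a constant integer. The
integral in \eqref{w} vanishes unless this integer is zero. Hence
$G=R+g_\eta/\lambda$ near $(x,y)$. It follows that
\[
h=\Big(1+\frac{g_\eta}{\lambda R}\Big)^m\qquad\text{near }F\cap\supp w .
\]
Let $S$ be as in (ii). Since $gS=0$, we have $g_\eta S=-\lambda rS$. Thus
$hS=(1-r/R)^mS$, and
\[
\|S\|_{PM}\le\|hS\|_{PM}+\|(1-r/R)^m-1\|_A\,\|S\|_{PM}
\le\big(\|h\|_X+\eps/2\big)\|S\|_Y .
\]
This proves (ii). \qed

\section{Proof of Theorem \ref{t1}(b)}\label{s6}

It suffices to find a cyclic $f\in A(\T)$ such that $Z_f$ supports a non-zero
$S\in A_Y$. Indeed, by (iii) of Section \ref{cyc} there is then a smooth
non-cyclic function with the same zeros.

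\subsection{Slow growth}
Assume \eqref{sub}. Start with $P_0=1$. Having $P_{j-1}$, apply Lemma \ref{main}
with $P=P_{j-1}$ and $\eps=\eps_j$, and call the results $P_j$ and $w_j$. Choose
$\eps_j<1/j$ so small that
\[
\eps_j\,\|w_1\cdots w_{j-1}\|_A\le2^{-j-1}\|D_1\|_Y .
\]
Put $S_0=D_1$ and $S_j=w_1\cdots w_jD_{P_j}$. Then
$\|S_j-S_{j-1}\|_Y\le2^{-j-1}\|D_1\|_Y$. So the $S_j$ converge in $A_Y$ to a
non-zero limit $S$. It is supported by the compact set
\[
K=F\cap Z_g\cap\bigcap_j\supp w_j .
\]

Take $\psi$ for this set as in (iii) of Section \ref{cyc}, and put
\[
f=g+i\psi .
\]
Both $g$ and $\psi$ are real, so $Z_f=K$. Suppose that $S'\in A_Y$ and $fS'=0$.
Then $S'$ is supported by $K$. Hence $\psi S'=0$, and so $gS'=0$. Lemma
\ref{main}(ii) gives $\|S'\|_{PM}\le\eps_j\|S'\|_Y$ for every $j$, that is,
$S'=0$. Thus $f$ is cyclic.

\subsection{Power growth}
If \eqref{sub} fails, then $\varphi(n)\ge n^{1/p}$ for some $1<p<2$ and all large
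$n$. Hence $X\subset\ell^{p_1}$ for $p<p_1<2$, and $\ell^q\subset Y$ for some
$q>2$. We use \cite[Theorem~3]{LO}: \emph{for every $q>2$ there are a compact set
$K$, supporting a non-zero distribution $S$ with $\widehat S\in\ell^q$, and
$\delta>0$, such that}
\[
\limsup_{|n|\to\infty}|\widehat\nu(n)|\ge\delta\|\nu\|
\quad\text{\emph{for every measure $\nu$ on $K$.}}
\]
It remains to find a cyclic function vanishing on $K$. The argument of
\cite[Section~5]{LO} needs only $\varphi(n)=o(n)$, as we now check.

Give $A(\T)$ the norm $\|\cdot\|_A+\eps^{-1}\|\cdot\|_X$. An average of $n$
distinct exponentials with unimodular coefficients has norm
$1+\varphi(n)/(\eps n)$, which tends to $1$. Testing on such averages shows that
a measure $\nu$ on $K$ has dual norm at least $\delta\|\nu\|$. By Banach's
theorem, every $u\in C(K)$ extends to a function whose new norm is at most
$2\delta^{-1}\max_K|u|$. Since $\eps$ is arbitrary, there are extensions with
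this bound in $A(\T)$ and with arbitrarily small $X$ norm.

Let $I(K)$ be the space of functions in $A(\T)$ vanishing on $K$. Let
$\mathcal G_j$ consist of those $f\in I(K)$ for which $\|1-pf\|_X<1/j$ for some
trigonometric polynomial $p$. This set is open. To see that it is dense,
approximate a given $f_0\in I(K)$ in $A(\T)$ by a non-zero trigonometric
polynomial $u$. Since $Y\subset c_0$, the finite set $Z_u$ supports no non-zero
element of $A_Y$. So $u$ is cyclic, and $\|1-pu\|_X<1/j$ for some $p$. Subtract
from $u$ an extension of $u|_K$ as above, with sufficiently small $X$ norm. The
result lies in $\mathcal G_j$, within $(1+2/\delta)\|u-f_0\|_A$ of $f_0$.

By Baire's theorem there is $f\in\bigcap\mathcal G_j$. Such an $f$ is cyclic. \qed

\section{The real line}

\begin{corollary}
Let $\mathcal X$ be a separable rearrangement-invariant Banach function space on
$\R$, and let $\varphi(n)=\|\1_{[0,n]}\|_{\mathcal X}$. Then Theorem \ref{t1}
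holds for the translates of functions in $L^1(\R)\cap\mathcal X$, with the
condition $X\ne\ell^1$ replaced by $\varphi(n)=o(n)$.
\end{corollary}

\begin{proof}
Let $X$ be the symmetric space with the norm
$\|\sum c_n\1_{[n,n+1)}\|_{\mathcal X}$. Averaging over the intervals $[n,n+1)$
is a contraction of $\mathcal X$. So for every Schwartz function $\phi$, the maps
$c\mapsto\sum c_n\phi(\cdot-n)$ and $u\mapsto(u*\phi)|_\Z$ are bounded between
$X$ and $\mathcal X$. By duality, a distribution supported by an interval of
length less than $1$ has its Fourier transform in $\mathcal X^*$ if and only if
it belongs to $A_Y(\T)$.

A function $\Phi\in L^1\cap\mathcal X$ is non-cyclic if and only if $\Phi*u=0$
for some non-zero $u\in\mathcal X^*$. Convolving with a Schwartz function, we can
confine the spectrum of any non-zero $u\in\mathcal X^*$ to a short interval. Near
that interval $\widehat\Phi$ agrees with an element of $A(\T)$. Part (a) now
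follows from Theorem \ref{t2}(a), as in Section \ref{s3}.

For (b) we follow \cite[Section~6]{LO}. Take $f$ and $S$ from Section \ref{s6}.
After a rotation and multiplication by a constant, $\operatorname{Re}f>0$ on $\T$
outside a closed interval $I\subset(-\frac12,\frac12)$. Let $0\le\chi\le1$ be
smooth, supported in $(-\frac12,\frac12)$, and equal to $1$ near $I$. Then
$\chi f+(1-\chi)e^{-x^2}$ is the transform of a function
$\Phi\in L^1\cap L^\infty$, and its zeros are those of $f$ in $I$. A solution of
$\Phi*u=0$ in $\mathcal X^*$ has its spectrum in $I$, so it vanishes by the
cyclicity of $f$. Thus $\Phi$ is cyclic. A Schwartz function with the same zeros,
all of infinite order, annihilates $S$, and so is the transform of a non-cyclic
function.
\end{proof}

\section{Remarks}

\subsection{}
The construction of Section \ref{s5} uses Taylor polynomials of degree at least
$\log t$. These are admissible only if $a$ is much larger than $\log t$, and this
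is the source of the factor $\log\log n$ in Theorem \ref{t1}(b). We do not know
whether it is needed. The Orlicz spaces given by
$x^2\exp((\log\log1/x)^\beta)$, $1<\beta\le2$, are a test case.

\subsection{}
By Theorem \ref{t2}, the condition $V_S(n)=O(\log^\alpha n)$ guarantees synthesis
for $\alpha\le1$ and does not for $\alpha\ge6$. We have not tried to optimize the
second exponent, and the critical value remains to be found.

\subsection{}
In the spaces of Theorem \ref{t1}(b), a description of the cyclic vectors must
involve more than the zeros. The problem of finding one, posed in \cite{LO} for
$\ell^p$, is not solved here.

\end{document}
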